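\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Frames as averages of orthonormal bases]{The Picioroaga--Weber frames are averages of orthonormal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Picioroaga and Weber constructed Parseval frames of weighted exponentials for the Cantor-4 measure by dilating to a representation of a Cuntz algebra. We give a self-contained proof of their theorem in about one page. The squared modulus of the weight at a frequency is the probability that this frequency occurs in a random orthonormal basis, so the frame identity is the expectation of Parseval's identity. The same argument gives a necessary and sufficient condition when the weights vary with the digit position.
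\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the Cantor-4 measure, that is, the probability measure invariant under the maps $x\mapsto x/4$ and $x\mapsto (x+2)/4$ taken with equal weights. Put $e_n(x)=e^{2\pi i nx}$. Norms and inner products are those of $L^2(\mu)$. Write $n\in\N=\{0,1,2,\dots\}$ in base $4$ as $n=\sum_{j\ge0}n_j4^j$. For $a=1,2,3$, let $\ell_a(n)$ be the number of digits $n_j$ equal to $a$. We use the convention $0^0=1$.

\begin{theorem}[Picioroaga--Weber \cite{PW}]\label{main}
Let $p,q\in\mathbb C$ satisfy $|p|^2+|q|^2=1$ and $p\ne0$, and put
\[
w(n)=p^{\ell_1(n)}\,0^{\ell_2(n)}\,q^{\ell_3(n)}.
\]
Then $\{w(n)e_n:n\in\N\}$ is a Parseval frame for $L^2(\mu)$. That is,
\[
\|f\|^2=\sum_{n\ge0}|w(n)|^2\,|\ip{f}{e_n}|^2
\qquad\text{for all }f\in L^2(\mu).
\]
\end{theorem}

This is the main result of \cite{PW} in its general form (Theorem 3 of the arXiv version). Theorem 2 there is the special case $p=(1+\rho)/2$, $q=(1-\rho)/2$, where $|\rho|=1$ and $\rho\neq-1$. The case $p=1$ is the orthonormal basis of Jorgensen and Pedersen \cite{JP}.

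\subsection*{Previous proofs}
The proof in \cite{PW} constructs a unitary $4\times4$ matrix from $p$ and $q$, and from it a representation of the Cuntz algebra $\mathcal O_4$ on $L^2(\mu\times\mathrm{Leb})$. The representation generates an orthonormal set, whose projection onto $L^2(\mu)$ is computed to be the given family. It remains to show that the closed span of this set contains $L^2(\mu)$. This is done with a transfer-operator equation, an extension of its solution to an entire function, and a study of the points where that function is minimal.

Dutkay and Ranasinghe \cite{DR16,DR18} extended this scheme to other self-affine measures and digit sets. Christoffersen, Dutkay, Picioroaga and Weber \cite{CDPW} gave an abstract version, based on the Cuntz dilation of a row co-isometry and on random walks on minimal invariant sets. These are the proofs of Theorem~\ref{main} known to us. The later papers also cover other measures, which we do not treat.

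\subsection*{What is new}
The new point is that $|w(n)|^2$ is the probability that $e_n$ belongs to a random orthonormal basis of $L^2(\mu)$ itself; see \eqref{prob}. We have not found this observation in the literature. It removes the need for a dilation, Cuntz isometries, transfer operators and complex analysis. The proof in Section~\ref{sec:proof} uses only Bessel's inequality, Parseval's identity and basic measure theory. It assumes no result about $\mu$ from the literature, not even the Jorgensen--Pedersen theorem.

Section~\ref{sec:variable}, which is not needed for Theorem~\ref{main}, gives a strengthening. If $(p,q)$ is replaced by $(p_j,q_j)$ at digit position $j$, then the family is a Parseval frame when $\sum|p_j|^2=\infty$, and otherwise is not a frame.

\subsection*{Credit for the ingredients}
The individual bases that we average are known from the work of Strichartz \cite{S} and of Dutkay, Han and Sun \cite{DHS}. Deng, Fu and Kang \cite{DFK} studied such bases with randomly chosen digits. We prove what we need about them in full. Our completeness argument is a short form of the step-function proof of Strichartz's criterion given by Dutkay, Haussermann and Lai \cite{DHL}; see also Lai and Wang \cite{LW}. In the present case the required lower bound is just $\cos(\pi/3)=1/2$.

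\section{Proof of Theorem \ref{main}}\label{sec:proof}

The measure $\mu$ is the distribution of
\[
x=\sum_{j\ge0}\frac{\xi_j}{2\cdot4^{j}},
\]
where the $\xi_j$ are independent and uniform on $\{0,1\}$. The point $x$ determines the $\xi_j$, so we regard them as functions of $x$. Write $x=x_k+r_k$, where $x_k$ is the sum of the terms with $j<k$. Then $x_k$ and $r_k$ are independent, and $0\le r_k\le\frac23\,4^{-k}$.

Let $V_k\subset L^2(\mu)$ be the $2^k$-dimensional space of functions of $x_k$. These spaces increase with $k$. Their union is dense in $L^2(\mu)$, because $h(x_k)\to h(x)$ uniformly for every continuous $h$ on $[0,1]$.

For a sequence $d=(d_j)_{j\ge0}$ with entries in $\{1,3\}$, let
\[
\Lambda(d)=\{n\in\N:\ n_j\in\{0,d_j\}\text{ for all }j\}.
\]

\begin{lemma}
The family $\{e_n:n\in\Lambda(d)\}$ is orthonormal. If $d_j=1$ for infinitely many $j$, it is an orthonormal basis of $L^2(\mu)$.
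\end{lemma}

\begin{proof}
\emph{Orthogonality.} For $j<k$, replacing $\xi_j$ by $1-\xi_j$ preserves $\mu$ and changes both $x$ and $x_k$ by $\pm\frac12 4^{-j}$. If $N$ is an odd multiple of $4^j$, this reverses the signs of $e_N(x)$ and $e_N(x_k)$, so
\begin{equation}\label{flip}
\int e_N(x)\,d\mu=\int e_N(x_k)\,d\mu=0 .
\end{equation}
Let $\Lambda_k=\Lambda(d)\cap[0,4^k)$. Two distinct elements of $\Lambda_k$ differ by an odd multiple of $4^j$, where $j<k$ is the lowest position at which their digits differ. Hence the $e_n$, $n\in\Lambda(d)$, are orthonormal. So are the $2^k$ functions $u_n=e_n(x_k)$, $n\in\Lambda_k$, which therefore form an orthonormal basis of $V_k$.

\emph{Completeness.} Take $k$ with $d_{k-1}=1$. Every $n\in\Lambda_k$ has $n_{k-1}\le1$, so $n<\frac12 4^k$ and $0\le 2\pi nr_k\le 2\pi/3$. Thus $c_n=\int e_n(r_k)\,d\mu$ satisfies
\[
|c_n|\ \ge\ \operatorname{Re}\bigl(e^{-i\pi/3}c_n\bigr)
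=\int\cos\Bigl(2\pi nr_k-\frac\pi3\Bigr)\,d\mu\ \ge\ \frac12 .
\]
For $g\in V_k$, the independence of $x_k$ and $r_k$ gives $\ip{g}{e_n}=\overline{c_n}\,\ip{g}{u_n}$. Now let $f$ be orthogonal to all $e_n$ with $n\in\Lambda(d)$. Then
\begin{align*}
\|g\|^2=\sum_{n\in\Lambda_k}|\ip{g}{u_n}|^2
&\le4\sum_{n\in\Lambda_k}|\ip{g}{e_n}|^2\\
&=4\sum_{n\in\Lambda_k}|\ip{g-f}{e_n}|^2\le4\|g-f\|^2,
\end{align*}
where the last step is Bessel's inequality. Since $k$ can be taken arbitrarily large, $\|g\|\le2\|g-f\|$ for every $g$ in the dense set $\bigcup_kV_k$. Letting $g\to f$ gives $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose the $d_j$ independently at random, equal to $1$ with probability $|p|^2$ and to $3$ with probability $|q|^2$. An integer $n\ge0$ lies in $\Lambda(d)$ exactly when $d_j=n_j$ at every position where $n_j\neq0$. Hence
\begin{equation}\label{prob}
\mathbb P\bigl(n\in\Lambda(d)\bigr)=|w(n)|^2 .
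\end{equation}
By Tonelli's theorem, for every $f\in L^2(\mu)$,
\begin{equation}\label{avg}
\sum_{n\ge0}|w(n)|^2\,|\ip{f}{e_n}|^2
=\mathbb E\sum_{n\in\Lambda(d)}|\ip{f}{e_n}|^2 .
\end{equation}
Since $p\ne0$, almost surely $d_j=1$ for infinitely many $j$. By the Lemma and Parseval's identity, the sum inside the expectation is then $\|f\|^2$.
\end{proof}

\section{Weights that vary with the position}\label{sec:variable}

The proof did not need the $d_j$ to be identically distributed. This leads to a sharp extension.

\begin{theorem}\label{variable}
For $j\ge0$, let $p_j,q_j\in\mathbb C$ satisfy $|p_j|^2+|q_j|^2=1$. Put
\[
w(n)=0^{\ell_2(n)}\prod_{j:\,n_j=1}p_j\prod_{j:\,n_j=3}q_j,
\qquad \mathcal F=\{w(n)e_n:n\in\N\}.
\]
\begin{enumerate}
\item[(a)] If $\sum_j|p_j|^2=\infty$, then $\mathcal F$ is a Parseval frame for $L^2(\mu)$.
\item[(b)] If $\sum_j|p_j|^2<\infty$, then $\mathcal F$ has no positive lower frame bound.
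\item[(c)] The span of $\mathcal F$ is dense in $L^2(\mu)$ if and only if $p_j\ne0$ for infinitely many $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose the $d_j\in\{1,3\}$ independently with $\mathbb P(d_j=1)=|p_j|^2$. Then \eqref{prob} and \eqref{avg} hold as before.

(a) By the second Borel--Cantelli lemma, almost surely $d_j=1$ infinitely often. By the Lemma, the right side of \eqref{avg} equals $\|f\|^2$.

(b) Fix $m\ge0$. Suppose that $d_j=3$ for all $j\ge m$, and let $n\in\Lambda(d)$. We claim that the lowest nonzero base-$4$ digit of $n+4^m$ is odd. If $n$ has a nonzero digit below position $m$, then its lowest nonzero digit is odd and is unchanged by the addition. Otherwise, adding $4^m$ turns a possibly empty run of $3$'s, starting at position $m$, into $0$'s, and turns the next digit from $0$ into $1$. This proves the claim.

By \eqref{flip}, the unit vector $e_{-4^m}$ is therefore orthogonal to every $e_n$ with $n\in\Lambda(d)$. So for $f=e_{-4^m}$, the sum inside the expectation in \eqref{avg} vanishes unless $d_j=1$ for some $j\ge m$. By Bessel's inequality it is always at most $1$. Hence
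\begin{equation}\label{tail}
\sum_{n\ge0}|w(n)|^2\,|\ip{e_{-4^m}}{e_n}|^2
\le\mathbb P(d_j=1\text{ for some }j\ge m)
\le\sum_{j\ge m}|p_j|^2 .
\end{equation}
The right side tends to $0$ as $m\to\infty$, which proves (b).

(c) If $p_j=0$ for all $j\ge m$, then \eqref{tail} shows that $e_{-4^m}$ is orthogonal to $\mathcal F$. If $p_j\neq0$ infinitely often, take the fixed sequence with $d_j=1$ where $p_j\neq0$ and $d_j=3$ elsewhere. Then $w(n)\neq0$ for all $n\in\Lambda(d)$, so by the Lemma the span of $\mathcal F$ contains an orthonormal basis.
\end{proof}

In particular, the hypothesis $p\ne0$ in Theorem~\ref{main} is necessary, as noted in \cite{PW}. For $p=0$, inequality \eqref{tail} with $m=0$ shows that $e_{-1}$ is orthogonal to the whole family.

\begin{thebibliography}{99}

\bibitem{CDPW}
N. Christoffersen, D. E. Dutkay, G. Picioroaga and E. S. Weber,
\emph{Parseval frames from compressions of Cuntz algebras},
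arXiv:2201.09714.

\bibitem{DFK}
G. Deng, Y.-S. Fu and Q. Kang,
\emph{Spectral eigen-subspace and tree structure for a Cantor measure},
arXiv:2407.13075.

\bibitem{DHS}
D. E. Dutkay, D. Han and Q. Sun,
\emph{On the spectra of a Cantor measure},
Adv. Math. \textbf{221} (2009), 251--276.

\bibitem{DHL}
D. E. Dutkay, J. Haussermann and C.-K. Lai,
\emph{Hadamard triples generate self-affine spectral measures},
Trans. Amer. Math. Soc. \textbf{371} (2019), 1439--1481; arXiv:1607.08024.

\bibitem{DR16}
D. E. Dutkay and R. Ranasinghe,
\emph{Weighted Fourier frames on fractal measures},
J. Math. Anal. Appl. \textbf{444} (2016), 1603--1625.

\bibitem{DR18}
D. E. Dutkay and R. Ranasinghe,
\emph{Weighted Fourier frames on self-affine measures},
J. Math. Anal. Appl. \textbf{462} (2018), 1032--1047.

\bibitem{JP}
P. E. T. Jorgensen and S. Pedersen,
\emph{Dense analytic subspaces in fractal $L^2$-spaces},
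J. Anal. Math. \textbf{75} (1998), 185--228.

\bibitem{LW}
C.-K. Lai and Y. Wang,
\emph{Non-spectral fractal measures with Fourier frames},
J. Fractal Geom. \textbf{4} (2017), 305--327.

\bibitem{PW}
G. Picioroaga and E. S. Weber,
\emph{Fourier frames for the Cantor-4 set},
J. Fourier Anal. Appl. \textbf{23} (2017), 324--343; arXiv:1503.01763.

\bibitem{S}
R. S. Strichartz,
\emph{Mock Fourier series and transforms associated with certain Cantor measures},
J. Anal. Math. \textbf{81} (2000), 209--238.

\end{thebibliography}

\end{document}
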